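\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\logic}{\mathcal{L}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm r}}
\newcommand{\Lp}{\mathcal{L}_{+}}
\newcommand{\OT}{\mathbb{T}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\SVar}{\mathcal{V}_s}
\newcommand{\DVar}{\mathcal{V}_d}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\rel}{\mathrel{\mathcal{R}}}
\newcommand{\lift}[1]{\mathrel{{#1}^{\dagger}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\trans}[1]{\xrightarrow{\,#1\,}}
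\newcommand{\ntrans}[1]{\overset{#1}{\nrightarrow}}

\title{Modal Decomposition on Nondeterministic Probabilistic Processes
by Gluing Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the decomposition theorem of Castiglioni, Gebler and
Tini, which determines the modal properties of a nondeterministic probabilistic
process from those of its subprocesses. The original proof develops an
operational semantics for distribution terms. We show that none is needed: each
direction of the probabilistic case follows by gluing two matchings. The theorem
is proved for the original decomposition mappings, after a necessary correction
in the treatment of repeated variables. The decompositions of ready and positive
formulae and the three associated (pre)congruence formats follow.
\end{abstract}

\section{Introduction}

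A modal logic that characterizes a behavioral equivalence \cite{HM85} can also
be used to prove that the equivalence is compositional. For this, one translates
a formula about a composite process into formulae about its components, following
the rules of the Structural Operational Semantics (SOS) of the language. This
technique, \emph{modal decomposition}, was developed for nondeterministic
processes in \cite{LX91,BFvG04,FvGW06} and for reactive probabilistic processes
in \cite{GF12}.

Castiglioni, Gebler and Tini \cite{CGT18} extended it to processes with both
nondeterminism and probability \cite{S95}, specified in the PGSOS format
\cite{DGL14}. To each open term $t$ and formula $\varphi$ of the logic $\logic$
of \cite{DD11} they associate a set $t^{-1}(\varphi)$ of mappings from variables
to formulae. Their main result \cite[Theorem~5.5]{CGT18} says that a closed
instance $\sigma(t)$ satisfies $\varphi$ exactly when, for some
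$\xi\in t^{-1}(\varphi)$, every $\sigma(x)$ satisfies $\xi(x)$. It says the same
of distribution terms and distribution formulae, and this is where most of their
work lies. They introduce inference rules for distribution terms, reduced
instances of these rules, a notion of proof and derived \emph{distribution
ruloids}, and they establish soundness and completeness first for the rules and
then for the ruloids.

Our aim is to prove the theorem without that theory. We observe that the
conclusion of a distribution ruloid for $\Theta$ is just the value
$\lambda(\Theta)$ of $\Theta$ when its distribution variables are interpreted as
distributions over state variables. A closed instance $\sigma(\Theta)$ is another
value of the same expression. Since Dirac distributions, products and convex
combinations all preserve matchings (that is, couplings), the two values can be
matched whenever the values of the variables can. Satisfaction of a distribution
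formula is a matching too. Hence a formula is carried from $\sigma(\Theta)$ to
$\lambda(\Theta)$, or back, by gluing two matchings. In summary:
\begin{enumerate}
\item We prove the decomposition theorem for all PGSOS specifications, all terms
and distribution terms, and all formulae of $\logic$
(Theorem~\ref{thm:decomposition}). The only fact about probability that we need
is the elementary Lemma~\ref{lem:matching}.
\item We use the mappings of \cite{CGT18}, with one correction without which the
statement is false (Example~\ref{ex:repair}) and one convention that keeps
conjunctions countable (Section~\ref{sec:logic}).
\item We deduce the decomposition of ready and positive formulae
(Theorem~\ref{thm:sublogics}) and the (pre)congruence formats for bisimilarity,
ready similarity and similarity (Theorem~\ref{thm:congruence}).
\end{enumerate}
No result of \cite{CGT18} is assumed.

Section~\ref{sec:pts} fixes the model and the logic, and
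Section~\ref{sec:matchings} contains the lemma on matchings.
Section~\ref{sec:ruloids} treats ruloids and discusses earlier work. The
decomposition theorem and its consequences are proved in
Section~\ref{sec:decomposition}, and Section~\ref{sec:conclusions} concludes.

\section{Probabilistic Transition Systems}\label{sec:pts}

\subsection{Terms and distributions}

Fix a countable signature $\Sigma$, a countable set $\Act$ of actions, and
countably infinite sets $\SVar$ of \emph{state variables} $x,y,z$ and $\DVar$ of
\emph{distribution variables} $\mu,\nu$. We write $\OT$ for the set of terms over
$\Sigma$ and $\SVar$, and $\CT$ for the countable set of closed terms.

The set of countably supported probability distributions on a set $X$ is
$\Delta(X)$. On $\Delta(\OT)$ we have the Dirac distributions $\delta_t$, the
countable convex combinations $\sum_i p_i\pi_i$, and for $f\in\Sigma$ the product
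$f(\pi_1,\dots,\pi_n)$, which gives weight $\prod_i\pi_i(t_i)$ to
$f(t_1,\dots,t_n)$. \emph{Distribution terms} are the expressions for these
operations:
\[
\Theta ::= \mu \;\mid\; \delta_t \;\mid\; f(\Theta_1,\dots,\Theta_n)
\;\mid\; \textstyle\sum_{i\in I}p_i\Theta_i
\qquad\bigl(t\in\OT,\ p_i>0,\ \textstyle\sum_{i\in I}p_i=1\bigr).
\]
The set of variables of a term or distribution term $e$ is $\var(e)$, and $e$ is
\emph{univariate} if no variable occurs in it twice. As usual, fresh variables
are taken to be available: $e$ leaves infinitely many variables of each sort
unused, which can always be arranged by renaming.

A \emph{valuation} $v$ maps $\SVar$ to $\OT$ and $\DVar$ to $\Delta(\OT)$. It
gives each term a value $v(t)\in\OT$ by substitution, and each distribution term
a value $v(\Theta)\in\Delta(\OT)$ by
\begin{equation}\label{eq:value}
v(\delta_t)=\delta_{v(t)},\quad
v(f(\Theta_1,\dots,\Theta_n))=f(v(\Theta_1),\dots,v(\Theta_n)),\quad
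v\bigl(\textstyle\sum_i p_i\Theta_i\bigr)=\sum_i p_i\,v(\Theta_i).
\end{equation}
A \emph{closed substitution} is a valuation with values in $\CT$ and
$\Delta(\CT)$. Here, as in \cite{CGT18}, a closed distribution term is identified
with the distribution that it denotes.

\subsection{PGSOS specifications}

\begin{defi}[PGSOS specification, \cite{DGL14}]
A \emph{PGSOS rule} has a conclusion $f(x_1,\dots,x_n)\trans{a}\Theta$ and
finitely many premises, each \emph{positive}, $x_i\trans{b}\mu$, or
\emph{negative}, $x_i\ntrans{c}$. The $x_i$ are distinct, no $\mu$ occurs in two
premises, and each variable of $\Theta$ is some $x_i$ or occurs in a premise. A
\emph{specification} is a finite set of such rules. It is \emph{positive} if it
has no negative premises.
\end{defi}

We fix a specification $P$. Its transitions $s\trans{a}\pi$, with $s\in\CT$ and
$\pi\in\Delta(\CT)$, are determined by recursion on $s$. Namely,
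$f(s_1,\dots,s_n)\trans{a}\pi$ iff there are a rule with conclusion
$f(x_1,\dots,x_n)\trans{a}\Theta$ and a closed substitution $\sigma$ that makes
its premises true and has $\sigma(x_i)=s_i$ and $\sigma(\Theta)=\pi$. The literal
$s\ntrans{a}$ is true iff $s$ has no $a$-transition.

\subsection{The modal logic}\label{sec:logic}

\begin{defi}[The logic $\logic$, \cite{DD11}]
\emph{State formulae} $\varphi$ and \emph{distribution formulae} $\psi$ are given
by
\[
\varphi ::= \top \mid \neg\varphi \mid \bigwedge_{j\in J}\varphi_j \mid
\diam{a}\psi,
\qquad\qquad
\psi ::= \bigoplus_{i\in I}r_i\varphi_i ,
\]
with $I,J$ countable and nonempty, $r_i>0$ and $\sum_i r_i=1$. The Boolean
connectives have their usual meaning on $\CT$. Moreover, $s\models\diam{a}\psi$
iff $s\trans{a}\pi$ for some $\pi\models\psi$, and
$\pi\models\bigoplus_i r_i\varphi_i$ iff $\pi=\sum_i r_i\pi_i$ for distributions
$\pi_i$ such that all terms in $\supp(\pi_i)$ satisfy $\varphi_i$.
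\end{defi}

We abbreviate $\diam{a}1\varphi$ to $\diam{a}\varphi$ and $\neg\diam{a}\top$ to
$\bar a$. The \emph{ready} formulae $\Lr$ are those that use negation only in the
form $\bar a$. The \emph{positive} formulae $\Lp$ use no negation.

The decomposition of a negation in \cite{CGT18} forms conjunctions that may be
empty or uncountable. We read an empty conjunction as $\top$, and an uncountable
one as a fixed countable subconjunction with the same models. One exists because
$\CT$ is countable: for each closed term that falsifies some conjunct, keep one
such conjunct. With this convention all our formulae lie in $\logic$. The proofs
are the same if one prefers to admit uncountable conjunctions.

\section{Matchings}\label{sec:matchings}

\begin{defi}[Matching and lifting, \cite{JL91,S95}]
A \emph{matching} for $\pi\in\Delta(X)$ and $\pi'\in\Delta(Y)$ is a distribution
$\w\in\Delta(X\times Y)$ with marginals $\pi$ and $\pi'$. For
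$\mathcal R\subseteq X\times Y$ we write $\pi\lift{\mathcal R}\pi'$ if some
matching for $\pi$ and $\pi'$ has its support in $\mathcal R$.
\end{defi}

Call $\mathcal R\subseteq\OT\times\OT$ \emph{compatible} if
$f(t_1,\dots,t_n)\rel f(u_1,\dots,u_n)$ whenever $f\in\Sigma$ and $t_i\rel u_i$
for all $i$. We regard the weights of a formula $\bigoplus_{i\in I}r_i\varphi_i$
as a distribution $r\in\Delta(I)$.

\begin{lem}\label{lem:matching}
\leavevmode
\begin{enumerate}
\item \emph{(Satisfaction)} $\pi\models\bigoplus_i r_i\varphi_i$ iff
$\pi\lift{\mathcal S}r$, where $\mathcal S=\{(s,i)\mid s\models\varphi_i\}$.
\item \emph{(Gluing)} If $\pi\lift{\mathcal R}\pi'$ and
$\pi'\lift{\mathcal S}\pi''$, then $\pi\lift{(\mathcal R;\mathcal S)}\pi''$,
where $\mathcal R;\mathcal S$ is the composite relation.
\item \emph{(Evaluation)} Let $\mathcal R$ be compatible, and let $v,v'$ be
valuations with $v(x)\rel v'(x)$ and $v(\mu)\lift{\mathcal R}v'(\mu)$ for all
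$x,\mu\in\var(\Theta)$. Then $v(\Theta)\lift{\mathcal R}v'(\Theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equation $\w(s,i)=r_i\,\pi_i(s)$ is a bijection between the
decompositions $\pi=\sum_i r_i\pi_i$ and the matchings for $\pi$ and $r$.

(2) From witnesses $\w$ and $\w'$ form
$\w''(p,p'')=\sum_{p'\in\supp(\pi')}\w(p,p')\,\w'(p',p'')/\pi'(p')$. Its
marginals are $\pi$ and $\pi''$, and its support lies in
$\mathcal R;\mathcal S$.

(3) We use induction on $\Theta$. The case of $\mu$ is a hypothesis. For
$\delta_t$, compatibility gives $v(t)\rel v'(t)$, and we take the Dirac
distribution on this pair. Given witnesses $\w_i$ for the $\Theta_i$, a witness
for $\sum_i p_i\Theta_i$ is $\sum_i p_i\w_i$. A witness for
$f(\Theta_1,\dots,\Theta_n)$ gives weight $\prod_i\w_i(t_i,u_i)$ to the pair
$(f(t_1,\dots,t_n),f(u_1,\dots,u_n))$.
\end{proof}

\section{Ruloids and symbolic valuations}\label{sec:ruloids}

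\subsection{Ruloids}

Ruloids describe the transitions of an open term by premises on its variables.
We recall the definition of \cite[Definition~4.1]{CGT18}, giving a name to the
sets of literals that replace negative premises.

\begin{defi}[Ruloids and denials]\label{def:ruloid}
The \emph{ruloids} $\HH/\,t\trans{a}\Theta$ and the \emph{denials} for a pair
$(t,a)$ are defined by recursion on $t$.
\begin{itemize}
\item The ruloids for $(x,a)$ are $\{x\trans{a}\mu\}/\,x\trans{a}\mu$, for
$\mu\in\DVar$.
\item For $t=f(t_1,\dots,t_n)$, take a rule with conclusion
$f(x_1,\dots,x_n)\trans{a}\Theta$. For each premise $x_i\trans{b}\mu$ choose a
ruloid $\HH_\mu/\,t_i\trans{b}\Theta_\mu$, and for each premise $x_i\ntrans{c}$
choose a denial for $(t_i,c)$. The chosen sets of literals must have no
distribution variable in common. If $\HH$ is their union, then
$\HH/\,t\trans{a}\Theta[t_i/x_i,\Theta_\mu/\mu]$ is a ruloid.
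\item To form a denial for $(t,a)$, pick one premise from every ruloid for
$(t,a)$ and replace each literal of the resulting set by its \emph{opposite}.
The opposite of $x\trans{b}\mu$ is $x\ntrans{b}$, and that of $x\ntrans{c}$ is
$x\trans{c}\nu$ with $\nu$ fresh.
\end{itemize}
\end{defi}

By induction, premise sets and denials are finite, since they mention only
variables of $t$ on the left and only $a$ and the actions of $P$ as labels. No
distribution variable occurs twice in them, and their distribution variables may
be renamed injectively. Each variable of the target of a ruloid occurs in $t$ or
in a premise.

A \emph{solution} of a set of literals $\HH$ over a closed substitution $\sigma$
is a closed substitution that agrees with $\sigma$ on $\SVar$ and makes every
literal of $\HH$ true.

\begin{lem}\label{lem:ruloid}
Let $t$ be a term and $\sigma$ a closed substitution.
\begin{enumerate}
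\item $\sigma(t)\trans{a}\pi$ iff there are a ruloid $\HH/\,t\trans{a}\Theta$ and
a solution $\sigma'$ of $\HH$ over $\sigma$ with $\sigma'(\Theta)=\pi$.
\item $\sigma(t)\ntrans{a}$ iff some denial for $(t,a)$ has a solution over
$\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $t$, (1) implies (2). Indeed, a set of literals with no repeated
distribution variable is solvable iff each of its literals is, and a literal is
solvable iff its opposite is not. So by (1), $\sigma(t)\ntrans{a}$ iff every
ruloid for $(t,a)$ has an unsolvable premise, iff some denial is solvable.

We prove (1) by induction on $t$. It is immediate for a variable. For
$t=f(t_1,\dots,t_n)$, we have $\sigma(t)\trans{a}\pi$ iff there are a rule with
conclusion $f(x_1,\dots,x_n)\trans{a}\Theta$ and distributions $\pi_\mu$ such
that
\begin{itemize}
\item $\sigma(t_i)\trans{b}\pi_\mu$ for each premise $x_i\trans{b}\mu$, and
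$\sigma(t_i)\ntrans{c}$ for each premise $x_i\ntrans{c}$;
\item $\pi$ is the value of $\Theta$ under $x_i\mapsto\sigma(t_i)$ and
$\mu\mapsto\pi_\mu$.
\end{itemize}
By (1) and (2) for the $t_i$, the first condition says that there are ruloids
$\HH_\mu/\,t_i\trans{b}\Theta_\mu$ with solutions sending $\Theta_\mu$ to
$\pi_\mu$, and solvable denials for the pairs $(t_i,c)$. Once these sets are
renamed apart, giving a solution of each amounts to giving one solution $\sigma'$
of their union. The second condition then reads
$\pi=\sigma'(\Theta[t_i/x_i,\Theta_\mu/\mu])$.
\end{proof}

\subsection{Symbolic valuations}

\begin{defi}[Symbolic valuation]
A valuation $\lambda$ is \emph{symbolic} if $\lambda(x)=x$ for all $x\in\SVar$
and $\lambda(\mu)\in\Delta(\SVar)$ for all $\mu\in\DVar$.
\end{defi}

This is another notation for the distribution ruloids of
\cite[Definition~4.6]{CGT18}. The premises of such a ruloid for a univariate
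$\Theta$ are a literal $\delta_x\trans{1}x$ for each $x\in\var(\Theta)$ and a
distribution $\{\mu\trans{q_j}y_j\}_j$ for each $\mu\in\var(\Theta)$. They amount
to the choice of $\lambda(\mu)=\sum_j q_j\delta_{y_j}$. The conclusion is
computed from the premises by the three clauses of \eqref{eq:value}, so it lists
the weights of $\lambda(\Theta)$. We therefore write $\lambda(\Theta)$ wherever
\cite{CGT18} has the conclusion of a distribution ruloid.

\subsection{Related work}

Ruloids and the argument for Lemma~\ref{lem:ruloid} go back to \cite{BIM95}, and
part (1) of that lemma is \cite[Theorem~4.4]{CGT18}. Denials play the role of the
ruloids with negative conclusion in \cite{BFvG04}. The facts in
Lemma~\ref{lem:matching} are standard. Gluing is the usual reason why
probabilistic simulations compose \cite{JL91,S95}, and statements like part (3)
underlie the direct congruence proofs for probabilistic rule formats
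\cite{DL12,DGL14}. Those proofs compare two closed instances of a distribution
term, and they do not decompose formulae.

What we add is the comparison of a closed instance with a \emph{symbolic} one,
along a relation determined by the decomposition. It replaces Sections~3 and~4.2
of \cite{CGT18}, including Theorems~3.11 and~4.10 there. The later extension of
the method to branching bisimilarity \cite{CT20} is still based on distribution
specifications, and we know of no earlier proof that avoids them.

\section{The decomposition theorem}\label{sec:decomposition}

\subsection{Decomposition in \texorpdfstring{$\logic$}{L}}

Let $e$ be a term or a distribution term, and $\phi$ a formula of the same sort.
A \emph{decomposition mapping} $\theta$ for $e$ sends state variables to state
formulae and distribution variables to distribution formulae. We specify it on
$\var(e)$, and elsewhere its value is $\top$ or $1\top$. We write
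$\sigma\models\theta$ if $\sigma(\zeta)\models\theta(\zeta)$ for all
$\zeta\in\var(e)$, or equivalently for all variables $\zeta$.

\begin{defi}[Decomposition, {\cite[Definition~5.2]{CGT18}}]\label{def:dec}
The sets $e^{-1}(\phi)$ are defined by recursion on $\phi$. For univariate $t$
and $\Theta$:
\begin{enumerate}
\item $t^{-1}(\top)$ consists of the mapping with constant value $\top$.
\item $\xi\in t^{-1}(\neg\varphi)$ iff, for some function
$g\colon t^{-1}(\varphi)\to\var(t)$, we have
$\xi(x)=\bigwedge_{g(\xi')=x}\neg\xi'(x)$.
\item $\xi\in t^{-1}(\bigwedge_j\varphi_j)$ iff, for some
$\xi_j\in t^{-1}(\varphi_j)$, we have $\xi(x)=\bigwedge_j\xi_j(x)$.
\item $\xi\in t^{-1}(\diam{a}\psi)$ iff, for some ruloid
$\HH/\,t\trans{a}\Theta_0$ and some $\eta\in\Theta_0^{-1}(\psi)$,
\[
\xi(x)=\bigwedge_{(x\trans{b}\mu)\in\HH}\diam{b}\eta(\mu)\;\wedge
\bigwedge_{(x\ntrans{c})\in\HH}\bar c\;\wedge\;\eta(x).
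\]
\item $\eta\in\Theta^{-1}(\bigoplus_i r_i\varphi_i)$ iff there are a symbolic
valuation $\lambda$, a matching $\w$ for $\lambda(\Theta)$ and $r$, and mappings
$\xi_{u,i}\in u^{-1}(\varphi_i)$ for $(u,i)\in\supp(\w)$, such that
\[
\eta(x)=\chi(x),\qquad
\eta(\mu)=\bigoplus_{y\in\supp(\lambda(\mu))}\lambda(\mu)(y)\,\chi(y),
\qquad\text{where }\ \chi(y)=\bigwedge_{(u,i)\in\supp(\w)}\xi_{u,i}(y).
\]
\end{enumerate}
For $e$ not univariate:
\begin{enumerate}
\setcounter{enumi}{5}
\item $\theta\in e^{-1}(\phi)$ iff there are a univariate $e'$, a sort-preserving
map $\varsigma$ on variables with $\varsigma(e')=e$, and a mapping
$\theta'\in e'^{-1}(\phi)$, such that
\[
\theta(x)=\bigwedge_{z\in\var(e'),\ \varsigma(z)=x}\theta'(z),\qquad\qquad
\theta(\varsigma(\nu))=\theta'(\nu)\ \text{ for all }\nu\in\var(e')\cap\DVar.
\]
\end{enumerate}
\end{defi}

In clause 5 we omit conjuncts that are $\top$, and we match terms with the
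indices $i$, so that the $\varphi_i$ need not be distinct. Clause 6 merges
clauses 5 and 7 of \cite{CGT18} and contains the announced correction. For a
repeated \emph{state} variable of a distribution term, \cite{CGT18} requires the
formulae $\theta'(z)$ to be equal, whereas we conjoin them, as \cite{CGT18} does
for terms. The next example shows that equality is too strong a requirement.

\begin{exa}\label{ex:repair}
Take constants $0$ and $k$, a binary $f$, and two rules: the axiom
$k\trans{a}\delta_k$ and the rule $\{x\trans{a}\mu\}/\,f(x,y)\trans{a}\mu$. Let
$\Theta=f(\delta_x,\delta_x)$ and $\psi=1\diam{a}\top$. If $\sigma(x)=k$, then
$\sigma(\Theta)\models\psi$. But for every
$\eta'\in f(\delta_y,\delta_z)^{-1}(\psi)$, the formula $\eta'(y)$ is equivalent
to $\diam{a}\top$ and $\eta'(z)$ to $\top$, and these differ on $0$. Requiring
$\eta'(y)=\eta'(z)$ would leave $\Theta^{-1}(\psi)$ empty.
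\end{exa}

\begin{thm}[Decomposition theorem]\label{thm:decomposition}
Let $P$ be a PGSOS specification and $\sigma$ a closed substitution. For all
terms $t$, distribution terms $\Theta$, state formulae $\varphi$ and distribution
formulae $\psi$ of $\logic$,
\begin{align*}
\sigma(t)\models\varphi
&\iff \sigma\models\xi\ \text{ for some }\xi\in t^{-1}(\varphi),\\
\sigma(\Theta)\models\psi
&\iff \sigma\models\eta\ \text{ for some }\eta\in\Theta^{-1}(\psi).
\end{align*}
\end{thm}

\begin{proof}
We use induction on the formula. For each formula we treat univariate $t$ and
$\Theta$ first, and repeated variables at the end.

\medskip\noindent\emph{Boolean connectives.}
The cases of $\top$ and $\bigwedge$ are immediate from the induction hypothesis.
Also by that hypothesis, $\sigma(t)\models\neg\varphi$ iff every
$\xi'\in t^{-1}(\varphi)$ has a variable $x=g(\xi')\in\var(t)$ with
$\sigma(x)\models\neg\xi'(x)$. This is clause 2.

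\medskip\noindent\emph{The formula $\diam{a}\psi$.}
By Lemma~\ref{lem:ruloid}(1) and the induction hypothesis,
$\sigma(t)\models\diam{a}\psi$ iff there are a ruloid $\HH/\,t\trans{a}\Theta_0$,
a mapping $\eta\in\Theta_0^{-1}(\psi)$ and a solution $\sigma'$ of $\HH$ over
$\sigma$ with $\sigma'\models\eta$. Each distribution variable of $\Theta_0$
occurs in a premise, and none occurs in two, so the values $\sigma'(\mu)$ can be
chosen independently. Hence such a $\sigma'$ exists iff each $\sigma(x)$, for
$x\in\var(t)$, satisfies $\eta(x)$, satisfies $\diam{b}\eta(\mu)$ for each
premise $x\trans{b}\mu$, and satisfies $\bar c$ for each premise $x\ntrans{c}$.
This is clause 4.

\medskip\noindent\emph{The formula $\psi=\bigoplus_i r_i\varphi_i$.}
Let $\mathcal S=\{(s,i)\mid s\models\varphi_i\}$.

($\Rightarrow$) Name the closed terms $s$ by distinct variables
$y_s\notin\var(\Theta)$. Let $\sigma'$ be $\sigma$ modified by $\sigma'(y_s)=s$,
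and define a symbolic valuation by
$\lambda(\mu)=\sum_s\sigma(\mu)(s)\,\delta_{y_s}$. The relation
$\mathcal G=\{(u,\sigma'(u))\mid u\in\OT\}$ is compatible. For
$x,\mu\in\var(\Theta)$ we have $\lambda(x)\mathrel{\mathcal G}\sigma(x)$ and
$\lambda(\mu)\lift{\mathcal G}\sigma(\mu)$. So Lemma~\ref{lem:matching}(3) and
(1) give
\[
\lambda(\Theta)\;\lift{\mathcal G}\;\sigma(\Theta)\;\lift{\mathcal S}\;r .
\]
Gluing yields a matching $\w$ for $\lambda(\Theta)$ and $r$ with
$\sigma'(u)\models\varphi_i$ for all $(u,i)\in\supp(\w)$. For these pairs the
induction hypothesis provides $\xi_{u,i}\in u^{-1}(\varphi_i)$ with
$\sigma'\models\xi_{u,i}$. Define $\chi$ and $\eta$ from these data by clause 5.
Then $\sigma'(y)\models\chi(y)$ for every state variable $y$. In particular
$\sigma(x)\models\eta(x)$ for $x\in\var(\Theta)$, and $s\models\chi(y_s)$ for all
$s\in\CT$. The latter shows that $\sigma(\mu)$ satisfies
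$\eta(\mu)=\bigoplus_s\sigma(\mu)(s)\,\chi(y_s)$. Thus $\sigma\models\eta$. Note
that for this $\eta$ and $\mu,\nu\in\var(\Theta)$,
\begin{equation}\label{eq:uniform}
\sigma(\mu)=\sigma(\nu)\quad\text{implies}\quad\eta(\mu)=\eta(\nu).
\end{equation}

($\Leftarrow$) Let $\sigma\models\eta$, where $\eta$ is built from $\lambda$,
$\w$, the $\xi_{u,i}$ and $\chi$ as in clause 5. Write $s\lhd u$ if $s$ results
from $u$ by replacing each \emph{occurrence} of each variable $y$ with some closed
term satisfying $\chi(y)$. The relation $\lhd$ is compatible. For
$x,\mu\in\var(\Theta)$, the assumption $\sigma\models\eta$ says that
$\sigma(x)\lhd\lambda(x)$ and, by Lemma~\ref{lem:matching}(1), that
$\sigma(\mu)\lift{\lhd}\lambda(\mu)$. So Lemma~\ref{lem:matching}(3) gives
\[
\sigma(\Theta)\;\lift{\lhd}\;\lambda(\Theta)\;\lift{\supp(\w)}\;r .
\]
By gluing and Lemma~\ref{lem:matching}(1), it remains to check that $s\lhd u$ and
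$(u,i)\in\supp(\w)$ imply $s\models\varphi_i$. Let $u'$, $\varsigma$ and
$\xi'\in u'^{-1}(\varphi_i)$ be the data from which clause 6 produces
$\xi_{u,i}$. If $u$ is univariate, take $u$, the identity and $\xi_{u,i}$. The
variables of $u'$ correspond to the variable occurrences of $u$. Hence
$s=\tau(u')$ for a closed substitution $\tau$ with
$\tau(z)\models\chi(\varsigma(z))$ for all $z\in\var(u')$. Now
$\chi(\varsigma(z))$ implies $\xi_{u,i}(\varsigma(z))$, which implies $\xi'(z)$.
So $\tau\models\xi'$, and $s\models\varphi_i$ by the induction hypothesis.

\medskip\noindent\emph{Repeated variables.}
Let $e=\varsigma(e')$ with $e'$ univariate, so that
$\sigma(e)=(\sigma\circ\varsigma)(e')$. If clause 6 produces $\theta$ from
$\theta'$, then $\sigma\models\theta$ iff $\sigma\circ\varsigma\models\theta'$.
So ($\Leftarrow$) follows from the univariate case. For ($\Rightarrow$), that
case provides $\theta'$ with $\sigma\circ\varsigma\models\theta'$. By
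\eqref{eq:uniform}, it takes equal values on distribution variables of $e'$ that
$\varsigma$ identifies. Hence clause 6 does produce a mapping $\theta$ from it.
\end{proof}

\begin{rem}
The relation $\lhd$ lets one variable stand for many closed terms, and this
matters. The proof of ($\Leftarrow$) in \cite{CGT18} passes from
$\sigma(\mu)\models\bigoplus_j q_j\chi(y_j)$ to
$\sigma(\mu)=\sum_j q_j\delta_{s_j}$ for some closed terms $s_j$. That step is
not valid in general, since every distribution satisfies $1\top$. The argument
above does not need it.
\end{rem}

\subsection{Decomposition in \texorpdfstring{$\Lr$}{Lr} and
\texorpdfstring{$\Lp$}{L+}}

Theorem~\ref{thm:decomposition} applies in particular to ready and positive
formulae, and so includes the equivalences of \cite[Theorem~5.8]{CGT18}. For
precongruence we also need the decomposed formulae to stay in the sublogic.
Clause 2, which \cite{CGT18} uses for $\bar a$, may produce negated conjunctions,
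and these are not ready formulae. For $\Lr$ we therefore follow \cite{BFvG04} and
replace it with:
\begin{enumerate}
\item[$2_{\mathrm r}$.] $\xi\in t^{-1}(\bar a)$ iff, for some denial $\HH$ for
$(t,a)$, we have
$\xi(x)=\bigwedge_{(x\trans{b}\mu)\in\HH}\diam{b}\top\wedge
\bigwedge_{(x\ntrans{c})\in\HH}\bar c$.
\end{enumerate}

\begin{thm}[Decomposition in the sublogics]\label{thm:sublogics}
\leavevmode
\begin{enumerate}
\item With clause $2_{\mathrm r}$, Theorem~\ref{thm:decomposition} holds for
formulae of $\Lr$, and their decomposition mappings take values in $\Lr$.
\item If $P$ is positive, the decomposition mappings of formulae of $\Lp$ take
values in $\Lp$.
\end{enumerate}
\end{thm}

\begin{proof}
In clause $2_{\mathrm r}$ we have $\sigma\models\xi$ iff $\HH$ has a solution
over $\sigma$. So Lemma~\ref{lem:ruloid}(2) settles the case of $\bar a$, and the
rest of the proof of Theorem~\ref{thm:decomposition} is unchanged. All clauses
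other than 2 build formulae using only $\top$, $\bigwedge$, $\bigoplus$,
$\diam{b}$ and $\bar c$, which proves (1). If $P$ is positive, its ruloids are
built without denials and have no negative premises. Then clause 4 introduces no
$\bar c$, which proves (2).
\end{proof}

\subsection{(Pre)congruence formats}

A relation $\mathcal R$ on $\CT$ is a \emph{simulation} if $s\rel u$ and
$s\trans{a}\pi$ imply $u\trans{a}\pi'$ for some $\pi'$ with
$\pi\lift{\mathcal R}\pi'$. It is a \emph{ready simulation} if in addition
$s\rel u$ and $s\ntrans{a}$ imply $u\ntrans{a}$. A \emph{bisimulation} is a
simulation that is symmetric. The greatest relations of these kinds are
\emph{similarity}, \emph{ready similarity} and \emph{bisimilarity}.

For $\mathcal K\in\{\logic,\Lr,\Lp\}$, write $s\le_{\mathcal K}u$ if $u$
satisfies every state formula of $\mathcal K$ that $s$ satisfies. The following
characterizations are from \cite{DD11} and \cite[Theorem~2.9]{CGT18}. We include
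a proof, by the usual argument with characteristic formulae.

\begin{prop}\label{prop:characterization}
The relations $\le_{\logic}$, $\le_{\Lr}$ and $\le_{\Lp}$ are bisimilarity, ready
similarity and similarity, respectively.
\end{prop}

\begin{proof}
Let $\mathcal R$ be a simulation of the kind that corresponds to $\mathcal K$. By
induction on $\varphi\in\mathcal K$, if $s\rel u$ and $s\models\varphi$ then
$u\models\varphi$. Indeed, $\top$ and conjunction are immediate, negation uses
symmetry, and $\bar a$ uses readiness. For $\diam{a}\psi$, let
$s\trans{a}\pi\models\psi$ and $u\trans{a}\pi'$ with $\pi\lift{\mathcal R}\pi'$.
Glue the transpose of this matching to the one for $\pi\models\psi$. The
induction hypothesis then gives $\pi'\models\psi$.

Conversely, let $\gamma_s\in\mathcal K$ be the conjunction of all state formulae
of $\mathcal K$ satisfied by $s$, read as in Section~\ref{sec:logic}. Then
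$u\models\gamma_s$ iff $s\le_{\mathcal K}u$. If $s\le_{\mathcal K}u$ and
$s\trans{a}\pi$, then $s$ satisfies
$\diam{a}\bigoplus_{s'\in\supp(\pi)}\pi(s')\gamma_{s'}$, and so does $u$. By
Lemma~\ref{lem:matching}(1), $u\trans{a}\pi'$ for some $\pi'$ with
$\pi\lift{\le_{\mathcal K}}\pi'$. So $\le_{\mathcal K}$ is a simulation. It is
ready if $\mathcal K=\Lr$, because of the formulae $\bar a$, and symmetric if
$\mathcal K=\logic$, because of negation.
\end{proof}

\begin{thm}[(Pre)congruence, {\cite[Theorem~5.9]{CGT18}}]\label{thm:congruence}
For every PGSOS specification, bisimilarity is a congruence and ready similarity
is a precongruence. For every positive one, similarity is a precongruence.
\end{thm}

\begin{proof}
Let $\mathcal K$ be the corresponding logic, and suppose that
$\sigma(x)\le_{\mathcal K}\sigma'(x)$ for all $x\in\var(t)$. If $\sigma(t)$
satisfies $\varphi\in\mathcal K$, then by Theorems~\ref{thm:decomposition}
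and~\ref{thm:sublogics} we have $\sigma\models\xi$ for some
$\xi\in t^{-1}(\varphi)$ with values in $\mathcal K$. Hence $\sigma'\models\xi$,
and $\sigma'(t)\models\varphi$ by the same theorems. Thus
$\sigma(t)\le_{\mathcal K}\sigma'(t)$, and
Proposition~\ref{prop:characterization} applies.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have proved the decomposition theorem of \cite{CGT18} by one induction on
formulae, supported by the classical lemma on ruloids and an elementary lemma on
matchings. Distribution terms need no inference system of their own. It is enough
to evaluate them over open terms and to glue matchings.

Two questions remain for future work. The first is whether symbolic valuations
can also replace distribution specifications for the branching semantics of
\cite{CT20}. The second is whether the same argument, applied to matchings that
carry a cost, gives a decomposition suited to bisimulation metrics.

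\end{document}
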